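\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,microtype}
\usepackage[a4paper,left=28mm,right=28mm,top=23mm,bottom=23mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Db}{\overline{\mathbb D}}
\newcommand{\Pn}{\mathcal P}
\newcommand{\norm}[2]{\lVert#1\rVert_{#2}}
\newcommand{\dist}{\operatorname{dist}}
\title[An integral test for Markov factors]{A sharp integral test for Markov factors\\ and the continuity of Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $M_n$ be the best constant in Markov's inequality in degree $n$ on a
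compact set $K\subset\mathbb C^N$. Bialas-Ciez and Pierzchała showed that
polynomial growth of $M_n$ makes the Green function of $K$ Hölder
continuous. We prove that the Green function is continuous as soon as
$\sum n^{-2}\log M_n<\infty$, and we bound its modulus of continuity by a
tail of this series. The test is exact. We determine all sequences of
bounds on $M_n$ that force a compact subset of $\mathbb C^N$, or of
$\mathbb R^N$, to be $L$-regular or nonpluripolar. Our modulus of
continuity is optimal for every rate of growth when $N=1$, and for every
rate above $n^{1+\varepsilon}$ when $N>1$. In all dimensions, log-Hölder
continuity with exponent $\beta$ turns out to be equivalent to
$\log M_n=O(n^{1/(1+\beta)})$. The proof iterates an approximate square
root of polynomials.
\end{abstract}
\maketitle

\section{The Markov factors and the Green function}\label{sec:introduction}

How fast may the constants $M_n$ in Markov's inequality on a compact set
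$K\subset\C^N$ grow before they lose control of the Green function $V_K$?
If $V_K$ is continuous, Cauchy's estimate gives $\log M_n=o(n)$. Our
subject is the converse direction.

Pleśniak \cite{PlesExt} asked in 1990 whether a compact subset of $\R^N$
with $M_n=O(n^m)$ must be $L$-regular, or at least nonpluripolar.
Bialas-Ciez \cite{BC98} proved nonpolarity in the plane, and Bialas-Ciez
and Eggink \cite{BE08} proved $L$-regularity on the real line.
Bialas-Ciez and Pierzchała \cite[Theorem~1.6]{BP} have now solved the
problem in all dimensions. They showed that $M_n=O(n^m)$ implies
\begin{equation}\label{eq:BP}
 V_K(z)\le Cr^{1/m}\Bigl(\log\frac er\Bigr)^{1-1/m}
 \qquad\bigl(\dist(z,K)\le r\le 1/2\bigr),
\end{equation}
and that the logarithm can be omitted for $N=1$.

Many regular sets have Markov factors of faster growth. Pleśniak
\cite{PlesCantor} gave a Cantor set of this kind, and Totik \cite{Tot}
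studied the factors of Cantor sets in detail. Goncharov \cite{Gon}
introduced a family of real Cantor sets $K(\gamma)$ for which both the
capacity and the Markov factors can be computed. See also
\cite[Section~2]{AG}. For small parameters $\gamma_s$ one has
$M_{2^s}\sim2/(\gamma_1\cdots\gamma_s)$, and $K(\gamma)$ is polar exactly
when $\sum2^{-s}\log(1/\gamma_s)=\infty$. Within this family, polarity is
thus decided by the series $\sum n^{-2}\log M_n$.

We prove that convergence of this series implies $L$-regularity for every
compact set in every dimension, and that no weaker growth condition even
excludes pluripolarity. This gives the exact range of validity of the
implications in Pleśniak's problem. Our estimate of $V_K$ covers the whole
range. For polynomial growth it reduces, up to constants, to the two
estimates of \cite{BP}.

\subsection*{Definitions and notation}
The letter $K$ stands for a compact subset of $\C^N$ with at least two
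points, and $D$ for its diameter.
\begin{itemize}
\item The norm $|\cdot|$ is Euclidean, and
      $K_r=\{z\in\C^N:\dist(z,K)\le r\}$. The closed unit disk is $\Db$.
\item $\Pn_n$ consists of the complex polynomials of degree at most $n$,
      and $\norm fK=\sup_K|f|$. The Chebyshev polynomial of degree $n$ is $T_n$.
\item The letters $c,C$ denote positive constants that may change from
      line to line. A constant $C_N$ depends on $N$ alone. We write
      $f\asymp g$, and call $f$ and $g$ comparable, if $cg\le f\le Cg$.
\end{itemize}

\begin{definition}[The Markov factors]
For $n\ge1$ put
\[
 M_n(K)=\sup\bigl\{\norm{\nabla P}K: P\in\Pn_n,\ \norm PK\le1\bigr\}\in(0,\infty].
\]
\end{definition}

\begin{definition}[The Green function and its modulus]
For $z\in\C^N$ and $r\ge0$ put
\[
 V_K(z)=\sup\Bigl\{\frac1n\log|P(z)|: n\ge1,\ P\in\Pn_n,\ \norm PK\le1\Bigr\},
 \qquad \omega_K(r)=\sup_{K_r}V_K.
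\]
We call $K$ $L$-regular when $V_K$ is a finite continuous function.
\end{definition}

We use two theorems of Siciak \cite{Sic81}. First, $V_K$ is the upper
envelope of the plurisubharmonic functions $u\le\log(1+|z|)+O(1)$ that are
nonpositive on $K$. Second, $V_K$ is locally bounded if $K$ is
nonpluripolar, and it is unbounded on every ball if $K$ is pluripolar.

If $P\in\Pn_n$, then $\norm{P(\cdot+h)}K\le e^{n\omega_K(|h|)}\norm PK$.
This yields Błocki's inequality
\[
 V_K(z+h)\le V_K(z)+\omega_K(|h|),
\]
see \cite{BB14}. Hence $\omega_K$ is subadditive, and $K$ is $L$-regular
exactly when $\omega_K(r)\to0$ as $r\to0$. In that case $\omega_K$ is the
modulus of continuity of $V_K$ on $\C^N$.

\begin{definition}[The tail function]
Let $\mu=(\mu_n)_{n\ge1}$ be positive, nondecreasing and unbounded. For
$0<r\le R$ put
\[
 n(r,R)=\min\Bigl\{n\ge1: r\mu_n\ge\log\frac{eR}r\Bigr\},\qquad
 \Omega_\mu(r,R)=\sum_{k\ge n(r,R)}\frac{\log(eR\mu_k)}{k^2}.
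\]
We abbreviate $n(r,r)$ to $n(r)$. It is the first index with $r\mu_n\ge1$.
\end{definition}

\subsection*{The main theorems}

\begin{theorem}\label{thm:main}
Let $K\subset\C^N$ satisfy $M_n(K)\le\mu_n$ for all $n$, where $\mu$ is
nondecreasing and
\begin{equation}\label{eq:test}
 \sum_{n=1}^\infty\frac{\log\mu_n}{n^2}<\infty .
\end{equation}
Then $K$ is $L$-regular, and
\begin{equation}\label{eq:general}
 \omega_K(r)\le C_N\,\Omega_\mu(r,D)\qquad(0<r\le D).
\end{equation}
For $N=1$ the diameter can be replaced by $r$, that is,
\begin{equation}\label{eq:plane}
 \omega_K(r)\le5\,\Omega_\mu(r,r)\qquad(r>0).
\end{equation}
\end{theorem}

Here $\mu$ is unbounded by Lemma~\ref{lem:factors}\,(i), and one may take
$\mu_n=M_n(K)$. For $\mu_n=An^m$ and small $r$ we have
\[
 \Omega_\mu(r,D)\asymp r^{1/m}\bigl(\log(1/r)\bigr)^{1-1/m},\qquad
 \Omega_\mu(r,r)\asymp r^{1/m}.
\]
These are the bounds of \cite{BP}. Condition \eqref{eq:test} also allows
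growth as fast as $\exp\bigl(n/\log^bn\bigr)$ with $b>1$.

The next theorem shows that the test is exact. The bounds in it need not
be monotone, and they may be missing in most degrees.

\begin{theorem}\label{thm:threshold}
Let $N\ge1$, and let $(\mathbb F,\kappa)$ be $(\C,1)$ or $(\R,2)$. Let
$a_n\in(0,\infty]$ be finite for infinitely many $n$, with
$\inf_na_n/n^\kappa>0$. Put $\nu_n=\inf_{k\ge n}a_k/k^\kappa$. The
following conditions are equivalent.
\begin{enumerate}
\item[\textup{(i)}] Every compact $K\subset\mathbb F^N$ with
      $M_n(K)\le a_n$ for all $n$ is $L$-regular.
\item[\textup{(ii)}] Every such set is nonpluripolar.
\item[\textup{(iii)}] $\sum_{n\ge1}n^{-2}\log\nu_n<\infty$.
\end{enumerate}
\end{theorem}

For example, fix $m>\kappa$ and degrees $n_j$ with $n_{j+1}\ge2n_j$.
The bound $M_n\le An^m$, assumed only in these degrees, forces
$L$-regularity if and only if $\sum_jn_j^{-1}\log n_{j+1}<\infty$.

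The two moduli in Theorem~\ref{thm:main} are also optimal. In stating this
we assume that $\mu_n/n$ is nondecreasing. Nothing is lost, since
Lemma~\ref{lem:factors}\,(ii) improves any bound $\mu_n$ to
$C_Nn\inf_{k\ge n}\mu_k/k$.

\begin{theorem}\label{thm:optimal}
Suppose that $\mu_n/n$ is positive and nondecreasing and that
\eqref{eq:test} holds.
\begin{enumerate}
\item[\textup{(i)}] There is a compact $K\subset\C$ with $M_n(K)\le\mu_n$
for all $n$ and
\[
 \omega_K(r)\ge c\,\Omega_\mu(r,r)\qquad(r>0),
\]
where $c>0$ is an absolute constant.
\item[\textup{(ii)}] Let $N\ge2$, and let $\mu_n\ge n^{1+\varepsilon}$ for
some $\varepsilon>0$ and all large $n$. There is a compact $K\subset\C^N$
with $M_n(K)\le\mu_n$ for all $n$ and
\[
 \limsup_{r\to0}\frac{\omega_K(r)}{\Omega_\mu(r,D)}>0.
\]
If, in addition, $\log\mu_{3n}/\log\mu_n$ has a limit and
$\log(\mu_{3n}/\mu_n)$ is comparable to a nondecreasing sequence, then the
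lower limit is positive as well.
\end{enumerate}
\end{theorem}

The additional conditions in (ii) hold for the growth rates $n^m\log^bn$
with $m>1$, $\exp(\log^bn)$ with $b>1$, $\exp(n^a)$ with $0<a<1$, and
$\exp(n/\log^bn)$ with $b>1$. In particular, (ii) applies to
\eqref{eq:BP}. For $N\ge2$ we do not determine the optimal modulus when
$\liminf\log\mu_n/\log n=1$, and for irregular $\mu$ we prove optimality
only along a sequence of radii. Theorems~\ref{thm:threshold}
and~\ref{thm:optimal}\,(i) are free of such restrictions.

On the logarithmic scale, Theorem~\ref{thm:main} gives an equivalence with
no loss in any dimension. The easy implication in it is contained in the
work of Baran and Bialas-Ciez \cite{BB14} on general majorants of $V_K$.

\begin{corollary}\label{cor:log}
For $K\subset\C^N$ and $\beta>0$,
\[
 \omega_K(r)=O\bigl((\log(1/r))^{-\beta}\bigr)\ \text{ as }r\to0
 \quad\Longleftrightarrow\quad
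 \log M_n(K)=O\bigl(n^{1/(1+\beta)}\bigr).
\]
\end{corollary}
\begin{proof}
Put $a=1/(1+\beta)$. By Cauchy's estimate,
$M_n(K)\le r^{-1}e^{n\omega_K(r)}$ for all $r>0$. The choice
$r=\exp(-n^a)$ proves the implication from left to right. Conversely, apply
\eqref{eq:general} with $\mu_n=\exp(An^a)$. For small $r$ we have
$n(r,D)\ge\bigl(A^{-1}\log(1/r)\bigr)^{1/a}$ and
$\Omega_\mu(r,D)\le Cn(r,D)^{a-1}$. It remains to note that $(1-a)/a=\beta$.
\end{proof}

Our proof also answers the nonpluripolarity question for Markov's
inequality in integral norms. No density or Bernstein--Markov condition is
imposed on the measure.

\begin{theorem}\label{thm:Lp}
Let $\sigma$ be a probability measure with support $K\subset\C^N$, and let
$1\le p<\infty$. Suppose that
$\norm{\nabla P}{L^p(\sigma)}\le\mu_n\norm P{L^p(\sigma)}$ for all $n\ge1$
and $P\in\Pn_n$, where $\mu$ is nondecreasing and satisfies
\eqref{eq:test}. Then $K$ is nonpluripolar.
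\end{theorem}

\section{A comparison of two degrees}\label{sec:degrees}

In this section and the next, $\|\cdot\|$ is either $\norm\cdot K$ or the
norm of $L^p(\sigma)$, where $1\le p<\infty$ and $\sigma$ is a probability
measure on $K$. In both cases
\begin{equation}\label{eq:norm}
 \|f\|\le\norm fK,\qquad \|f\|^2\le\bigl\||f|^2\bigr\|.
\end{equation}
For a polynomial $P$ and $s>0$ put
\[
 P_s^*(z)=\max_{|h|\le s}|P(z+h)|.
\]
Note that $\norm{P_s^*}K=\norm P{K_s}$. We begin with the usual
consequence of Taylor's formula.

\begin{lemma}\label{lem:taylor}
Suppose that $\|\nabla P\|\le M\|P\|$ for all $P\in\Pn_n$, with
$M<\infty$. Then for $P\in\Pn_n$ and $s>0$,
\[
 \|P_s^*\|\le e^{NsM}\|P\|,\qquad \|P_s^*\|\le e^N\max\{1,sM\}^n\|P\|.
\]
In particular, $\|P\|>0$ for every nonzero $P\in\Pn_n$.
\end{lemma}
\begin{proof}
We have $P_s^*\le\sum_{|\alpha|\le n}s^{|\alpha|}|\partial^\alpha P|/\alpha!$
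pointwise, and $\|\partial^\alpha P\|\le M^{|\alpha|}\|P\|$. Summation gives
both bounds. If $P\ne0$, then $P_s^*$ is positive everywhere.
\end{proof}

\begin{lemma}\label{lem:factors}
Let $1\le n\le k$.
\begin{enumerate}
\item[\textup{(i)}] $DM_n(K)\ge n$.
\item[\textup{(ii)}] $M_n(K)\le2eNn\,M_k(K)/k$.
\item[\textup{(iii)}] If $K\subset\R^N$, then $M_n(K)\le4e\sqrt N\,n^3M_k(K)/k^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $a,b\in K$ with $|b-a|=D$. The polynomial
$D^{-2n}\langle z-a,b-a\rangle^n$ has norm one on $K$, and its gradient at
$b$ has length $n/D$. This proves (i).

For (ii) and (iii) we may assume that $M=M_k(K)$ is finite. Put
$q=\lfloor k/n\rfloor\ge k/(2n)$, and let $P\in\Pn_n$ with $\norm PK=1$.
Lemma~\ref{lem:taylor} applied to $P^q$ gives $|P|\le e$ on $K_s$, where
$s=q/(NM)$. Cauchy's estimate gives $\norm{\nabla P}K\le e/s$, which is (ii).

Now let $K\subset\R^N$, and suppose first that $P$ has real coefficients.
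Fix a coordinate vector $e_j$ and put
\[
 \phi(t)=\norm{P(\cdot+te_j)}K\qquad(t\in\R).
\]
This function is positive and locally Lipschitz. Fix $t$ and choose
$x\in K$ with $|P(x+te_j)|=\phi(t)$. The polynomial
$T_q\bigl(P(\cdot+te_j)/\phi(t)\bigr)$ lies in $\Pn_k$ and has norm one on
$K$. Since $|T_q'(\pm1)|=q^2$, we get
\[
 |\partial_jP(x+te_j)|\le Mq^{-2}\phi(t).
\]
Moreover, $\phi(t')\ge|P(x+t'e_j)|$ for all $t'$, with equality at $t'=t$.
Hence $|\phi'(t)|\le Mq^{-2}\phi(t)$ wherever $\phi$ is differentiable.
It follows that $\phi(t)\le e$ for $|t|\le q^2/M$. Bernstein's inequality
at the midpoint of this interval gives $\norm{\partial_jP}K\le enM/q^2$.
For complex $P$ the same bound follows by considering the real polynomials
$\operatorname{Re}(e^{i\theta}P)$ on $\R^N$. This proves (iii).
\end{proof}

\section{Approximate square roots in several variables}\label{sec:general}

We need the following case of Hörmander's extension theorem
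\cite[Theorem~4.4.3]{Hormander}. If $\varphi$ is plurisubharmonic on
$\C^N$ and $|\varphi(\xi)-\varphi(\eta)|\le|\xi-\eta|$ for all $\xi,\eta$,
then there is an entire function $G$ with
\begin{equation}\label{eq:hormander}
 G(0)=e^{\varphi(0)/2},\qquad
 \int_{\C^N}|G(\xi)|^2e^{-\varphi(\xi)}\bigl(1+|\xi|^2\bigr)^{-3N}\,dV(\xi)\le C_N.
\end{equation}
The use of extension from a point to approximate plurisubharmonic
functions goes back to Demailly \cite{Dem}. The rescaling in the next
proof is taken from \cite[Lemma~3.1]{BP}, where the weight is a multiple
of $V_{K_s}$ and the estimates are summed over dyadic radii. We build the
weight from a single polynomial and sum over dyadic degrees. The loss in
\eqref{eq:hormander} is then paid only once for each doubling of the
degree, however fast the Markov factors grow.

\begin{lemma}\label{lem:root}
Let $n\ge1$, $0\ne P\in\Pn_{2n}$, $s>0$ and $y\in\C^N$. There is
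$Q\in\Pn_{n+3N}$ with $|Q(y)|^2\ge|P(y)|$ and
\[
 |Q(w)|^2\le C_N\Bigl(1+\frac{2n|w-y|}s\Bigr)^{6N}P_s^*(w)\qquad(w\in\C^N).
\]
\end{lemma}
\begin{proof}
The function $\log P_s^*$ is finite and continuous. It is a supremum of
plurisubharmonic functions, so it is plurisubharmonic. The
Bernstein--Walsh inequality for the ball with center $z$ and radius $s$ gives
\[
 P_s^*(z+h)\le P_{s+|h|}^*(z)\le\bigl(1+|h|/s\bigr)^{2n}P_s^*(z).
\]
Therefore $\varphi(\xi)=\log P_s^*\bigl(y+s\xi/(2n)\bigr)$ is Lipschitz
with constant one. Take $G$ as in \eqref{eq:hormander}. On the unit ball
about $\xi$ we have $\varphi(\eta)\le\varphi(\xi)+1$ and
$1+|\eta|^2\le2(1+|\xi|)^2$. Since $|G(\xi)|^2$ is at most the mean of
$|G|^2$ over this ball,
\[
 |G(\xi)|^2\le C_N(1+|\xi|)^{6N}e^{\varphi(\xi)}.
\]
The function $Q(w)=G\bigl(2n(w-y)/s\bigr)$ satisfies the stated bound, and
$|Q(y)|^2=P_s^*(y)$. As $P_s^*(w)=O(|w|^{2n})$, we have
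$Q(w)=O(|w|^{n+3N})$ at infinity. Thus $Q\in\Pn_{n+3N}$.
\end{proof}

Assume now that $\|\nabla P\|\le\mu_n\|P\|$ for all $n\ge1$ and
$P\in\Pn_n$, with $\mu$ nondecreasing. Put
\[
 \Phi_n(y)=\sup\bigl\{|P(y)|:P\in\Pn_n,\ \|P\|\le1\bigr\},\qquad
 \lambda_n=\log(2+nD\mu_n).
\]
By Lemma~\ref{lem:taylor}, $\|\cdot\|$ is a norm on $\Pn_n$. Hence
$\Phi_n$ is locally bounded. Also $\Phi_n\ge1$.

\begin{lemma}\label{lem:iteration}
For every $n>6N$ and $y\in K_D$,
\begin{equation}\label{eq:iteration}
 V_K(y)\le\frac{\log\Phi_n(y)}{n-6N}+C_N\sum_{l>n}\frac{\lambda_l}{l^2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $q\ge1$ and $P\in\Pn_{2q}$ with $\|P\|=1$. Put $s=1/\mu_{2q}$, so that
$\|P_s^*\|\le e^N$. Let $Q\in\Pn_{q+3N}$ be given by
Lemma~\ref{lem:root}. For $w\in K$ we have $|w-y|\le2D$. Hence
\eqref{eq:norm} gives
\[
 \|Q\|^2\le C_N(1+4qD\mu_{2q})^{6N}.
\]
Since $|P(y)|\le|Q(y)|^2\le\Phi_{q+3N}(y)^2\|Q\|^2$, we obtain
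\begin{equation}\label{eq:doubling}
 \log\Phi_{2q}(y)\le2\log\Phi_{q+3N}(y)+C_N\lambda_{2q}.
\end{equation}
Put
\[
 k=n-6N,\qquad n_j=6N+2^jk,\qquad u_j=\frac{\log\Phi_{n_j}(y)}{2^jk}\qquad(j\ge0).
\]
For $j\ge1$ the number $q=n_j/2$ is an integer and $q+3N=n_{j-1}$. Thus
\eqref{eq:doubling} gives
\[
 u_j-u_{j-1}\le C_N\frac{\lambda_{n_j}}{2^jk}
 \le 64N^2C_N\sum_{n_j<l\le n_{j+1}}\frac{\lambda_l}{l^2}.
\]
The last step uses $n_{j+1}-n_j=2^jk$ and $n_{j+1}\le8N2^jk$. Adding these
inequalities bounds every $u_j$ by the right-hand side of
\eqref{eq:iteration}.

Finally, let $P\in\Pn_d$ with $\norm PK\le1$ and $P(y)\ne0$. The power
$P^{\lfloor n_j/d\rfloor}$ competes in the definition of $\Phi_{n_j}$.
Since $n_j/(2^jk)\to1$, it follows that $d^{-1}\log|P(y)|\le\liminf u_j$.
Hence $V_K(y)\le\sup_ju_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
By \eqref{eq:test}, the series in \eqref{eq:iteration} converges. Thus
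$V_K$ is bounded on $K_D$, which contains a ball.
\end{proof}

\begin{proof}[Proof of \eqref{eq:general} and of $L$-regularity]
We use the uniform norm. Fix $0<r\le D$ and $y\in K_r$. Write
\[
 \ell=\log\frac{eD}r\ge1,\qquad n_*=n(r,D),\qquad\Omega=\Omega_\mu(r,D).
\]
For $k\ge n_*$ we have $\log(eD\mu_k)=\ell+\log(r\mu_k)\ge\ell$. Hence
$\Omega\ge\ell/n_*$. By Lemma~\ref{lem:factors}\,(i), $D\mu_l\ge l$, so
$\lambda_l\le2\log(eD\mu_l)$. The series in \eqref{eq:iteration} is
therefore at most $2\Omega$ whenever $n\ge n_*-1$.

If $n_*>6N+1$, take $n=n_*-1$. Then $r\mu_n<\ell$ and
$n-6N\ge n_*/(6N+2)$. The first bound of Lemma~\ref{lem:taylor} gives
\[
 \frac{\log\Phi_n(y)}{n-6N}\le\frac{(6N+2)N\ell}{n_*}\le C_N\Omega.
\]
If $n_*\le6N+1$, take $n=6N+1$. The second bound of
Lemma~\ref{lem:taylor}, with $s=D$, gives
\[
 \log\Phi_n(y)\le N+n\log(D\mu_n)\le n\log(eD\mu_n)\le n^3\Omega.
\]
In both cases \eqref{eq:iteration} yields \eqref{eq:general}. As $r\to0$
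we have $n(r,D)\to\infty$, so $\omega_K(r)\to0$ by \eqref{eq:test}.
\end{proof}

\section{The estimate in one variable}\label{sec:plane}

The following lemma is the Cauchy transform argument of
\cite[Section~4]{BP}, stated for a general majorant. We include its short
proof.

\begin{lemma}\label{lem:cauchy}
Let $K\subset\C$ satisfy $M_n(K)\le\mu_n$ for all $n$. Then for $t>0$,
$d\ge1$ and $P\in\Pn_d$,
\[
 \norm P{K_t}\le(8e)^{d/n(t)}\norm P{K_{t/2}}.
\]
\end{lemma}
\begin{proof}
Put $n=n(t)$. Take $\xi\in K_t\setminus K_{t/2}$ and $a\in K$ with
$|\xi-a|\le t$. Every $F\in\Pn_{n-1}$ satisfies $|F(\xi)|\le e\norm FK$.
This is trivial for $n=1$, and otherwise it follows from
Lemma~\ref{lem:taylor}. By the Hahn--Banach and Riesz theorems, there is a
complex measure $\tau$ on $K$, of total variation at most $e$, with
$\int F\,d\tau=F(\xi)$ for $F\in\Pn_{n-1}$. Put
\[
 h(w)=\frac{\xi-a}{w-a}\int_K\frac{\xi-x}{w-x}\,d\tau(x)\qquad(w\notin K).
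\]
Then $h(\xi)=1$. The moments $\int(\xi-x)x^j\,d\tau(x)$ vanish for
$0\le j\le n-2$, so $h(w)=O(|w|^{-n-1})$ at infinity. For
$w\in\partial K_{t/2}$ and $x\in K$,
\[
 \frac{|\xi-a|\,|\xi-x|}{|w-a|\,|w-x|}
 \le\frac{t\,(t+|w-a|+|w-x|)}{|w-a|\,|w-x|}\le8.
\]
Thus $|h|\le8e$ on $\partial K_{t/2}$. The function $P^nh^d$ is holomorphic
off $K$ and vanishes at infinity. The maximum principle on
$\C\setminus K_{t/2}$ gives $|P(\xi)|^n\le(8e)^d\norm P{K_{t/2}}^n$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:plane}]
Apply Lemma~\ref{lem:cauchy} with $t=2^{-j}r$, $j\ge0$. Since
$\norm P{K_t}\to\norm PK$ as $t\to0$, we get
\[
 \omega_K(r)\le\log(8e)\,\Psi(r),\qquad\text{where}\quad
 \Psi(r)=\sum_{j=0}^\infty\frac1{n(2^{-j}r)}.
\]
Write $1/n=\sum_{k\ge n}1/(k(k+1))$ and change the order of summation. This gives
\[
 \Psi(r)=\sum_{k\ge n(r)}\frac{1+\lfloor\log_2(r\mu_k)\rfloor}{k(k+1)}.
\]
Consequently,
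\begin{equation}\label{eq:Psi}
 \frac14\,\Omega_\mu(r,r)\le\Psi(r)\le\frac1{\log2}\,\Omega_\mu(r,r).
\end{equation}
As $\log(8e)<5\log2$, this completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Extremal sets in the plane and on the line}\label{sec:julia}

Like Goncharov \cite{Gon}, we intersect the preimages of a fixed set under
compositions of polynomials. We let the degrees vary in order to follow
an arbitrary sequence of bounds. The complex and real cases are treated
together, with
\[
 \bigl(X,\kappa,\gamma(\theta)\bigr)=\bigl(\Db,1,e^{i\theta}\bigr)
 \quad\text{or}\quad\bigl([-1,1],2,\cos\theta\bigr).
\]
The explicit formulas for $V_X$ give, for all $\zeta,\theta\in\C$,
\begin{equation}\label{eq:VX}
 V_X(\zeta)\le\sqrt2\,\dist(\zeta,X)^{1/\kappa},\qquad
 V_X(\gamma(\theta))\le|\operatorname{Im}\theta|.
\end{equation}

\begin{lemma}\label{lem:preimage}
Let $F$ be a polynomial of degree $q\ge1$ with no critical value of
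modulus less than $2$. Put $E=F^{-1}(X)$, and let $P\in\Pn_n$, $n\ge1$.
\begin{enumerate}
\item[\textup{(i)}] We have $\norm{P'}E\le5(1+n/q)^\kappa\norm{F'}E\norm PE$.
\item[\textup{(ii)}] Let $d\ge27(1+n/q)$ and $Z\subset X$. Suppose that every
real $\theta$ is within $\pi/d$ of a real $\theta'$ with
$\gamma(\theta')\in Z$. Then $\norm PE\le2\norm P{F^{-1}(Z)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\norm PE=1$ and $\rho=q/(q+n)$. Then $\rho<1$ and $n\rho/q\le1$. The
maximum principle outside $E$ gives
\begin{equation}\label{eq:BW}
 |P|\le\exp\Bigl(\frac nq\,V_X\circ F\Bigr)\quad\text{on }\C.
\end{equation}
The polynomial $F$ has $q$ holomorphic inverse branches $\psi$ on
$\{|\zeta|<2\}$, and $E$ is the union of the sets $\psi(X)$. For each
branch, $g=P\circ\psi$ satisfies $|g|\le\exp(nV_X/q)$. By \eqref{eq:VX}
and Cauchy's estimate on disks of radius $\rho^\kappa$, we have
$|g'|\le e^{\sqrt2}\rho^{-\kappa}$ on $X$. The chain rule gives (i).

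If $|\operatorname{Im}\theta|\le\rho/2$, then $|\gamma(\theta)|<2$ and
$|g(\gamma(\theta))|\le\sqrt e$. Hence $|(g\circ\gamma)'|\le4/\rho$ on
$\R$. For some branch and some real $\theta$ we have
$|g(\gamma(\theta))|=1$. At the corresponding $\theta'$ we get
$|g(\gamma(\theta'))|\ge1-4\pi/(\rho d)\ge1/2$. This proves (ii).
\end{proof}

\begin{lemma}\label{lem:julia}
Let $1=\nu_1\le\nu_2\le\cdots$ be finite, and put $\mu_n=n\nu_n$. The
following assertions hold with absolute constants.
\begin{enumerate}
\item[\textup{(i)}] There is a compact set $J\subset\Db$ with $1\in J$ such that
\[
 M_n(J)\le Cn\nu_n\quad(n\ge1),\qquad V_J(1+r)\ge c\,\Omega_\mu(r,r)\quad(r>0).
\]
\item[\textup{(ii)}] If $\sum n^{-2}\log\nu_n=\infty$, then $J$ is polar.
In this case there is also a polar compact set $J\subset[-1,1]$ with
$M_n(J)\le Cn^2\nu_n$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $B=81$ and $n_0=1$. Let $n_i$ be the least power of $B$ with
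$\nu_{n_i}\ge3\nu_{n_{i-1}}$. If there is no such power, the construction
stops. Put $q_0=L_0=1$ and, for $i\ge1$,
\[
 L_i=\nu_{n_i},\qquad\Lambda_i=L_i/L_{i-1}\ge3,\qquad
 q_i=Bn_i,\qquad d_i=q_i/q_{i-1}\ge B.
\]
Define
\[
 f_i(z)=1+\Lambda_i(z^{d_i}-1)\quad\text{if }X=\Db,\qquad
 f_i=\Lambda_iT_{d_i}\quad\text{if }X=[-1,1].
\]
Let $F_0(z)=z$ and $F_i=f_i\circ F_{i-1}$, so that $\deg F_i=q_i$. In both
cases $f_i^{-1}(X)\subset X$ and $\norm{f_i'}X=d_i^\kappa\Lambda_i$. Thus
the nonempty compact sets $E_i=F_i^{-1}(X)$ decrease, and
$\norm{F_i'}{E_i}\le q_i^\kappa L_i$. Let $J$ be their intersection.

In the complex case, the only critical value of $f_i$ is $1-\Lambda_i$,
and $|f_i(z)|\ge|z|$ for $|z|\ge1$. In the real case, the critical values
are $\pm\Lambda_i$, and $|f_i(x)|\ge|x|$ for real $x$ with $|x|\ge1$.
Hence Lemma~\ref{lem:preimage} applies to every $F_i$.

\smallskip
\emph{The Markov factors.}
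Let $P\in\Pn_n$, and let $i$ be the largest index with $n_i\le n$. We claim
that $\norm P{E_i}\le2\norm PJ$. This is clear if the construction stops
at $i$. Otherwise $d_{i+1}\ge B\max\{1,n/q_i\}\ge27(1+n/q_i)$. Choose
$a\in J$, taking $a=1$ in the complex case, and put
$Z=f_{i+1}^{-1}\bigl(F_{i+1}(a)\bigr)$. Then $F_i^{-1}(Z)\subset J$. In the
complex case $Z$ consists of the $d_{i+1}$th roots of unity. In the real
case $\cos(d_{i+1}\theta)$ takes every value in $[-1,1]$ between consecutive
multiples of $\pi/d_{i+1}$. So the claim follows from
Lemma~\ref{lem:preimage}\,(ii). Since $q_i\le Bn$ and $L_i\le\nu_n$, part
(i) of that lemma gives
\[
 \norm{P'}J\le10(q_i+n)^\kappa L_i\norm PJ\le10(B+1)^\kappa n^\kappa\nu_n\norm PJ.
\]

\smallskip
\emph{The Green function in the complex case.}
Fix $r>0$ and put $x_i=F_i(1+r)$. Induction and Bernoulli's inequality give
$x_{i-1}^{d_i}\ge1+rq_iL_{i-1}$ and $x_i\ge1+rq_iL_i$. Therefore
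\[
 \frac{x_i}{x_{i-1}^{d_i}}=\Lambda_i-\frac{\Lambda_i-1}{x_{i-1}^{d_i}}
 \ge\frac{1+rq_iL_i}{1+rq_iL_{i-1}}\qquad(i\ge1).
\]
We have $V_J(1+r)\ge q_i^{-1}\log x_i$ for every $i$. With $L_{-1}=0$, it
follows that
\begin{equation}\label{eq:Sigma}
 V_J(1+r)\ge\Sigma:=\sum_{i\ge0}\frac1{q_i}\log\frac{1+rq_iL_i}{1+rq_iL_{i-1}}
 =\sum_{i\ge0}\int_{L_{i-1}}^{L_i}\frac{r\,dL}{1+rq_iL}.
\end{equation}
For $L>0$ let $k(L)$ be the least $k$ with $\nu_k\ge L$, and put
$k(L)=\infty$ if there is none. Suppose that $k(3L)<\infty$. The
construction cannot stop at an index $i$ with $L_i<L$, so
$L_{i-1}<L\le L_i$ for some $i\ge0$. If $i\ge1$, then
$\nu_{k(3L)}\ge3L_{i-1}$, and the choice of $n_i$ gives $n_i\le Bk(3L)$.
Hence $q_i\le B^2k(3L)$, and this also holds for $i=0$. Thus
\[
 \Sigma\ge\int_0^\infty\frac{r\,dL}{1+B^2rLk(3L)}
 \ge\frac1{3B^2}\int_0^\infty\frac{r\,dL}{1+rLk(L)}.
\]
On the other hand, $\log^+(er\mu_k)$ is the integral of $dL/L$ over the
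set where $1/(erk)\le L\le\nu_k$. Since $\sum_{k\ge x}k^{-2}\le2/x$ for
$x\ge1$, we obtain
\[
 \Omega_\mu(r,r)\le\sum_{k\ge1}\frac{\log^+(er\mu_k)}{k^2}
 \le\int_0^\infty\frac{2\,dL}{L\max\{k(L),1/(erL)\}}
 \le4e\int_0^\infty\frac{r\,dL}{1+rLk(L)}.
\]
So $\Omega_\mu(r,r)\le12eB^2\Sigma$, which proves (i).

\smallskip
\emph{Polarity.}
If $\sum n^{-2}\log\nu_n=\infty$, then $\Omega_\mu(r,r)=\Sigma=\infty$.
Hence the complex set $J$ is polar. The $i$th term in \eqref{eq:Sigma} is
at most $q_i^{-1}\log\Lambda_i$ for $i\ge1$, so
$\sum q_i^{-1}\log\Lambda_i=\infty$. In the real case, the inequality
$T_d(x)\ge x^d$ for $x\ge1$ gives $F_i(1)\ge\Lambda_iF_{i-1}(1)^{d_i}$.
Thus $V_J(1)\ge\sum q_i^{-1}\log\Lambda_i=\infty$, and the real set is
polar too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Assume (iii), and let $K\subset\mathbb F^N$ satisfy $M_k(K)\le a_k$ for all
$k$. Lemma~\ref{lem:factors} gives $M_n(K)\le C_Nn^3\nu_n$. This majorant
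is nondecreasing and satisfies \eqref{eq:test}, so (i) follows from
Theorem~\ref{thm:main}. Clearly (i) implies (ii).

Suppose that (iii) fails. Let $J\subset X$ be the polar set of
Lemma~\ref{lem:julia} for the sequence $\nu_n/\nu_1$. The set
$K=J\times X^{N-1}\subset\mathbb F^N$ is pluripolar. Estimating each partial
derivative separately gives $M_n(K)\le Cn^\kappa\nu_n\le Ca_n$. Since
$M_n(tK)=M_n(K)/t$, a dilate of $K$ shows that (ii) fails.
\end{proof}

Dilations also simplify Theorem~\ref{thm:optimal}. We have
$\omega_{tK}(tr)=\omega_K(r)$ and $\Omega_{\mu/t}(tr,tR)=\Omega_\mu(r,R)$,
so we may assume that $\mu_1=1$. Moreover, subadditivity of $\omega_K$
gives, for every positive integer $t$,
\begin{equation}\label{eq:dilate}
 M_n(tK)=M_n(K)/t,\qquad\omega_{tK}(r)\ge\omega_K(r)/t.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}\,\textup{(i)}]
Apply Lemma~\ref{lem:julia}\,(i) with $\nu_n=\mu_n/n$. By
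\eqref{eq:dilate} we can take $K=tJ$, with an absolute integer $t$.
\end{proof}

Goncharov asked for compact sets whose Green function has a prescribed
modulus of continuity, up to constant factors
\cite{Gon}, \cite[Problem~1]{AG}. The matching bounds solve this problem
for planar sets. By a modulus we mean a continuous, nondecreasing and
subadditive function on $[0,1]$ that vanishes only at $0$.

\begin{corollary}[Prescribed moduli]
A modulus $\omega$ is comparable on $(0,1]$ to $\omega_K$ for some compact
$K\subset\C$ if and only if it is comparable to a modulus that is a convex
function of $\log r$.
\end{corollary}
\begin{proof}
If $K$ is $L$-regular, then $\omega_K$ is a modulus, and it is convex in
$\log r$ by the three circles theorem. This was noted in \cite{BB14}.

Conversely, let $\omega$ be convex in $\log r$. The numbers
$\delta_j=\omega(2^{-j})-\omega(2^{-j-1})$, $j\ge0$, are positive and
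nonincreasing, and they tend to zero. We may assume that $\delta_0=1$. Put
\[
 \mu_n=n\max\bigl\{2^j\delta_j: j\ge0,\ n\delta_j\ge1\bigr\}.
\]
For $n=\lceil1/\delta_i\rceil$ we have $\mu_n\ge2^i$. If $\mu_n\ge2^i$ for
some $n$, then $1/n\le\delta_j\min\{1,2^{j-i}\}$ for some $j$. Hence
\[
 \frac{\delta_i}2\le\frac1{n(2^{-i})}\le\max_{j\le i}2^{j-i}\delta_j.
\]
Fix $I\ge0$. For $j<I$, subadditivity gives
$2^j\delta_j\le2^I\omega(2^{-I})$. For $i\ge I$ the maximum above is thus
at most $2^{I-i}\omega(2^{-I})+\sum_{j=I}^i2^{j-i}\delta_j$. Summing over
$i\ge I$, we get
\[
 \tfrac12\,\omega(2^{-I})\le\Psi(2^{-I})\le4\,\omega(2^{-I}).
\]
By \eqref{eq:Psi}, condition \eqref{eq:test} holds. By \eqref{eq:plane},
the set of Theorem~\ref{thm:optimal}\,(i) satisfies $\omega_K\asymp\omega$
at the points $2^{-I}$. Monotonicity and subadditivity extend this to $(0,1]$.
\end{proof}

\section{Extremal sets in several variables}\label{sec:hartogs}

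Let $\mu_1=1$, and let $\nu_n=\mu_n/n$ be nondecreasing. For $i\ge0$ we now put
\[
 d_i=3^{i+4},\qquad\Lambda_i=3\nu_{3^i},\qquad
 \tau_i=\frac{\log\Lambda_i}{d_i},\qquad r_i=\frac{\tau_i}{\Lambda_i}.
\]
Then $\tau_i\le3\tau_{i+1}$. Also $r_{i+1}\le r_i/3$, because $x^{-1}\log x$
decreases for $x\ge3$. Let
\[
 f_i(w)=1+\Lambda_i(w^{d_i}-1),\qquad S_i=f_i^{-1}(\Db)\subset\Db,
\]
and consider the compact set
\[
 H=\bigl(\{0\}\times\Db\bigr)\cup\bigcup_{i\ge0}\bigl(r_i\Db\times S_i\bigr)\subset\C^2.
\]
A polynomial of degree about $3^i$ cannot distinguish $S_i$ from $\Db$.
A plurisubharmonic function can do so at a small cost, since its
logarithmic poles may have fractional weights. The next two lemmas make
this precise.

\begin{lemma}\label{lem:Hmarkov}
We have $M_n(H)\le C\mu_n$ for all $n$, with an absolute constant $C$.
\end{lemma}
\begin{proof}
Let $P\in\Pn_n$ with $\norm PH\le1$, and choose $j$ with
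$3^j\le n<3^{j+1}$. Then $d_j\ge27(1+n)$, and $S_j$ contains the $d_j$th
roots of unity. Lemma~\ref{lem:preimage}\,(ii) with $F(w)=w$ gives
$|P|\le2$ on $r_j\Db\times\Db$. Put $S_i'=S_i$ for $i<j$ and $S_j'=\Db$.
The products $r_i\Db\times S_i'$, $0\le i\le j$, cover $H$, and $|P|\le2$
on each of them. We estimate both derivatives on the $i$th product. Note
that $d_i\le81n$ and $n\Lambda_i\le3\mu_n$.

For $i=j$, Bernstein's inequality gives $|\partial_wP|\le2n$. For $i<j$,
Lemma~\ref{lem:preimage}\,(i) with $F=f_i$ gives
$|\partial_wP|\le10(d_i+n)\Lambda_i\le C\mu_n$.

For $i=0$, Bernstein's inequality gives $|\partial_zP|\le2n/r_0$, where
$r_0=3^{-5}\log3$. Let $i\ge1$ and fix $w\in S_i'$. Since
$|f_{i-1}|\le\Lambda_{i-1}^2$ on $\Db$, inequality \eqref{eq:BW} for
$S_{i-1}$ gives
\[
 |P(z,w)|\le e^{2n\tau_{i-1}}\le e^{6n\tau_i}\qquad(|z|\le r_{i-1}).
\]
As $3r_i\le r_{i-1}$, the three circles theorem yields
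\[
 |P(z,w)|\le2\bigl(|z|/r_i\bigr)^{6n\tau_i}\qquad(r_i\le|z|\le3r_i).
\]
We have $81n\tau_i\ge1$. Cauchy's estimate on disks of radius
$r_i/(81n\tau_i)$ now gives, for $|z|\le r_i$,
\[
 |\partial_zP(z,w)|\le Cn\tau_i/r_i=Cn\Lambda_i\le3C\mu_n.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Hgreen}
Put $\beta_l=\log(r_l/r_{l+1})\ge1$. For every $j\ge0$,
\[
 \omega_H(r_j)\ge\frac{\beta_j}{A_j},\qquad\text{where}\quad
 A_j=1+\sum_{i=0}^j\frac{\beta_i+\cdots+\beta_j}{\tau_i}.
\]
\end{lemma}
\begin{proof}
Consider the plurisubharmonic function
\[
 u(z,w)=\log\frac{|z|}{r_{j+1}}
 +\sum_{i=0}^j\frac{\log(r_i/r_{j+1})}{\log\Lambda_i}\,\log\frac{|w^{d_i}-1|}2.
\]
All terms of the sum are nonpositive for $|w|\le1$. Hence $u\le0$ on
$r_{j+1}\Db\times\Db$. On $S_i$ we have $|w^{d_i}-1|\le2/\Lambda_i$, so the
$i$th term is at most $-\log(r_i/r_{j+1})$ there. Thus $u\le0$ on all of
$H$. Moreover, $u\le A_j\log(1+|(z,w)|)+O(1)$, so $u\le A_jV_H$. Every
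$d_i$ is odd, and therefore $u(r_j,-1)=\beta_j$. The point $(r_j,-1)$ is at
distance $r_j$ from $(0,-1)\in H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}\,\textup{(ii)}]
We may assume that $\mu_1=1$, after decreasing $\varepsilon$. Taking a
product with $\Db$ preserves the bound $M_n=O(\mu_n)$ and does not decrease
$\omega_K$. In view of \eqref{eq:dilate}, it is enough to find a set in
$\C$ or $\C^2$ with $M_n=O(\mu_n)$ for which the stated lower bounds hold
with $\Omega_\mu(r,R)$, for each fixed $R>0$. The constants below may
depend on $\mu$ and $R$. Put $\theta_n=\log\mu_{3n}/\log\mu_n\ge1$ for
$n\ge2$.

\smallskip
\emph{Case 1: $\limsup\theta_n>1+\delta$ for some $\delta>0$.}
We use the set $J$ of Lemma~\ref{lem:julia}\,(i). Let $r$ be small, put
$n=n(r)$, and suppose that $\theta_n\ge1+\delta$. Then $n(r,R)\ge n$ and
$\log(eR/r)\le2\log\mu_n$. Hence
\[
 \Omega_\mu(r,R)\le\Omega_\mu(r,r)+\frac{4\log\mu_n}n,\qquad
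 \Omega_\mu(r,r)\ge\frac{\log(r\mu_{3n})}{3n}\ge\frac{\delta\log\mu_n}{3n}.
\]
It follows that $\Omega_\mu(r,R)\le C\Omega_\mu(r,r)\le C\omega_J(r)$. This
applies to $r=1/\mu_n$ for infinitely many $n$. If $\theta_n$ has a limit,
it applies to all small $r$.

\smallskip
\emph{Case 2: $\theta_n\to1$.}
We use the set $H$. The assumption $\mu_n\ge n^{1+\varepsilon}$ gives
$\log\Lambda_i\asymp\log\mu_{3^i}$ for large $i$. Also
\[
 0\le\log\Lambda_{i+1}-\log\Lambda_i\le(\theta_{3^i}-1)\log\mu_{3^i}.
\]
Hence $\log\Lambda_{i+1}/\log\Lambda_i\to1$ and $\tau_{i+1}/\tau_i\to1/3$.
In particular,
\begin{equation}\label{eq:tau}
 \tau_j\le C2^{i-j}\tau_i\qquad(0\le i\le j).
\end{equation}
We have $r_j\mu_{3^j}=3^{-5}\log\Lambda_j$ and
$1/r_j\ge d_j\sqrt{\Lambda_j}$. For large $j$ and $r\le r_j$ this gives
$r\mu_{3^j}<\log(eR/r)$, that is, $n(r,R)>3^j$. Therefore
\begin{equation}\label{eq:Omega-tau}
 \Omega_\mu(r,R)\le\sum_{k>3^j}\frac{\log(eR\mu_k)}{k^2}
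 \le C\sum_{i>j}\tau_i\le C\tau_j\qquad(r\le r_j).
\end{equation}

Next, \eqref{eq:tau} gives $A_j\le C\tau_j^{-1}\sum_{l=0}^j2^{l-j}\beta_l$.
Suppose that, for a fixed constant $A$,
\begin{equation}\label{eq:good}
 \beta_l\le A(3/2)^{j-l}\beta_j\qquad(0\le l\le j).
\end{equation}
Then $A_j\le C\beta_j/\tau_j$, and Lemma~\ref{lem:Hgreen} gives
$\omega_H(r_j)\ge c\tau_j$. The sequence $(3/2)^j\beta_j$ is unbounded, so
infinitely many of its terms exceed all the preceding ones. For these $j$,
condition \eqref{eq:good} holds with $A=1$. Together with
\eqref{eq:Omega-tau}, this shows that the upper limit is positive.

Finally, $\beta_l=\log(\mu_{3^{l+1}}/\mu_{3^l})+o(1)$. If
$\log(\mu_{3n}/\mu_n)$ is comparable to a nondecreasing sequence, then so
is $\beta_l$, and \eqref{eq:good} holds for all $j$ with one constant $A$.
For large $j$ and $r_{j+1}\le r\le r_j$ we conclude that
\[
 \Omega_\mu(r,R)\le C\tau_j\le3C\tau_{j+1}\le C'\omega_H(r_{j+1})\le C'\omega_H(r).\qedhere
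\]
\end{proof}

\end{document}
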